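\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Amp}{Amp}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dc}{dd^c}

\begin{document}

\title[A short proof of the continuity of Monge-Amp\`ere potentials]
{A short proof of the continuity of Monge-Amp\`ere potentials in big
cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
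We give a short proof of Dang's theorem that, in a big cohomology class, a
Monge-Amp\`ere potential whose density is at most $e^{-\phi}$, with $\phi$
quasi-plurisubharmonic, is continuous on a Zariski open set. We apply the
comparison principle to a series of truncated potentials built in a K\"ahler
class. The argument invokes no capacities, no envelopes and no previously known
$L^\infty$ or H\"older estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler-Einstein metric on a log canonical variety of general type is
described, on a resolution $X$, by a degenerate complex Monge-Amp\`ere equation
in a big cohomology class \cite{BG14}. Once the exponential of the unknown is
absorbed in the density, the equation takes the form
\begin{equation}\label{eq:ma}
  (\theta+\dc\f)^n=f\,dV,\qquad \sup_X\f=0 .
\end{equation}
For every $0\le f\in L^1(dV)$ of the right total mass there is a unique solution
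in the full mass class $\mathcal E(X,\theta)$ \cite{BEGZ10}. In the log
canonical case $f$ may lie in no $L^p$ with $p>1$, and $\f$ may be unbounded
even where the class is ample.

One would therefore like to know where $\f$ is finite and continuous. The
following answer is due to Dang \cite[Theorem 1.1]{Dan22} and extends work of
Di Nezza and Lu \cite{DL17} on K\"ahler classes. The aim of this note is to give
it a simpler proof.

\begin{theorem}[Dang]\label{thm:intro}
Let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class on
an $n$-dimensional compact K\"ahler manifold $X$, and let
$\f\in\mathcal E(X,\theta)$ solve \eqref{eq:ma}. If $f\le e^{-\phi}$ with $\phi$
quasi-plurisubharmonic, then $\f$ is continuous on
$\Amp(\theta)\setminus E_1(\phi)$.
\end{theorem}

Here $\Amp(\theta)$ is the ample locus, and $E_c(\phi)$ is the set of points
where the Lelong number of $\phi$ is at least $c$. We also prove the more
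general version \cite[Theorem 3.1]{Dan22}, in which the density has an
additional $L^p$ factor (Theorem~\ref{thm:main}). Keeping track of the exponents
shows that $E_1(\phi)$ can be replaced by the smaller set $E_2(\phi)$, and the
value $2$ is optimal.

\smallskip

The idea is as follows. Put $\mu=f\,dV$, fix a K\"ahler form $\omega$, and let
$w$ be the potential of a K\"ahler current in $\{\theta\}$ such that
$\{\f<w\}$ has small $\mu$-measure. We solve the Monge-Amp\`ere equation in the
class $\{\omega\}$ for the normalized restriction of $\mu$ to this set, and we
truncate the solution from below by a multiple of $\chi=b\phi-B$, for suitable
constants $b,B$. By Skoda's estimate the truncation affects only a set of very
small $\mu$-measure, and on that set we start again. The result is a series
\[
  \psi=w+\sum_{k\ge j}2^{-k}\max(v_k,k\chi)
\]
which is a subsolution on $\{\f<w\}$. The comparison principle gives
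$\f\ge\psi\ge w+\e\chi$ with $\e$ small (Proposition~\ref{prop:key}). One choice
of $w$ shows that $\f$ is locally bounded, and a second one shows that it is
continuous.

\smallskip

The proof in \cite{Dan22} has three main parts. It first shows that the envelopes
$P_\omega(b\f-bV_\theta)$ have full mass, where $V_\theta$ is the extremal
function of $\theta$, so that $e^{b(V_\theta-\f)}$ is integrable for every
$b>0$. It then runs Ko{\l}odziej's method \cite{Kol98} with the generalized
capacities of \cite{DL17}. Finally it obtains continuous approximants of $\f$
from the H\"older regularity theorem of \cite{DDG14}. The theorem was extended to
prescribed singularities in \cite{Dan23}. Dang, Do and Pham \cite{DDP25}
estimated the modulus of continuity, again using capacities and the
integrability of $e^{b(V_\theta-\f)}$. For semi-positive $\theta$, Guedj and Lu
\cite[Theorem B]{GL25a} proved local boundedness by means of envelopes and
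concave weights instead of capacities. For densities with better integrability,
other proofs of uniform estimates without capacities are given in
\cite{GPT23,GL25b,DZZ26}.

None of the three parts above is needed here. We apply Skoda's estimate only to
the auxiliary functions $v_k$, with one fixed exponent, and never to $\f$. The
positive Lelong numbers of $V_\theta$, which are the main obstacle in
\cite{Dan22}, thus play no role. Apart from formal properties of non-pluripolar
products we quote four classical results: Skoda's estimate, Demailly's
approximation, the comparison principle, and the existence of weak solutions in
a K\"ahler class. The last one is a special case of the theorem that provides
$\f$, and we use no regularity of these weak solutions.

Several ideas are borrowed. Absorbing $e^{-\phi}$ by adding a small multiple of
$\phi$ to a barrier, and passing from a lower bound to continuity through convex
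combinations, are both taken from \cite{DL17,Dan22}. The reduction to the case
where $\phi$ is locally bounded is that of \cite{Dan22}. Comparison with the
solution of an auxiliary equation adapted to a small set appears in
\cite{Kol03} and is central in \cite{GPT23}, and our dyadic construction is a
relative of the De Giorgi iteration used in those works. What we have not found
in the literature is the truncated series.

\smallskip

The application to K\"ahler-Einstein metrics in \cite{Dan22} follows at once. We
state it on a log resolution.

\begin{corollary}[Dang]\label{cor:ke}
Let $X$ be a projective manifold and $D=\sum a_iD_i$ a $\mathbb Q$-divisor with
simple normal crossing support, such that $a_i\le 1$ for all $i$ and $K_X+D$ is
big. The singular K\"ahler-Einstein metric of $(X,D)$ constructed in \cite{BG14}
has continuous potentials on $\Amp(K_X+D)\setminus\bigcup_{a_i=1}D_i$.
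\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sect:pre} states the results we quote and ends with the
construction of the subsolution (Section~\ref{sect:sub}).
Theorem~\ref{thm:intro} and Corollary~\ref{cor:ke} are deduced in
Sections~\ref{sect:main} and~\ref{sect:ke}.

\subsection*{Notations} Throughout,
\begin{itemize}
\item $X$ is a connected compact K\"ahler manifold of dimension $n$, with a
smooth volume form $dV$;
\item $\omega$ is a K\"ahler form with $\int_X\omega^n=1$;
\item $\theta$ is a smooth closed real $(1,1)$-form whose class is big.
\end{itemize}

\section{Preliminaries}\label{sect:pre}

\subsection{Quasi-psh functions}
A quasi-plurisubharmonic (quasi-psh) function is one that differs locally from a
plurisubharmonic function by a smooth function; we exclude the constant
$-\infty$. An inequality between two quasi-psh functions which holds almost
everywhere holds everywhere. For a smooth closed real $(1,1)$-form $\gamma$, we
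write $\PSH(X,\gamma)$ for the set of quasi-psh $u$ with $\gamma+\dc u\ge0$, and
we put
\[
  \PSH_0:=\{v\in\PSH(X,\omega):\ \sup\nolimits_Xv=0\}.
\]
Lelong numbers $\nu(u,x)$ are normalized by $\nu(\log\|z\|,0)=1$, and
$E_c(u)=\{x:\nu(u,x)\ge c\}$. We use the uniform version of Skoda's
integrability theorem (\cite{Sko72,Tia87}, see \cite[Theorem 8.11]{GZ17}).

\begin{theorem}\label{thm:skoda}
There is $a>0$ such that $\sup_{v\in\PSH_0}\int_Xe^{-av}dV<+\infty$.
\end{theorem}

\subsection{Demailly's approximation}
For the next statement see \cite[Proposition 3.7]{Dem92} and
\cite[Theorems 1.2 and 1.6]{Dem15}.

\begin{theorem}\label{thm:dem}
Let $u\in\PSH(X,\gamma)$. There are quasi-psh functions $u_m$, $m\ge1$, and
positive numbers $\e_m\to0$ such that
\begin{enumerate}
\item $u_m\to u$ pointwise, and $\gamma+\dc u_m\ge-\e_m\omega$;
\item $u_m$ is smooth near every point of $X\setminus E_{1/m}(u)$;
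\item $e^{2m(u_m-u)}\in L^1(dV)$.
\end{enumerate}
\end{theorem}

Items (2) and (3) describe the singularities of $u_m$. Locally
$u_m=\frac1{2m}\log\sum|h_\ell|^2+O(1)$, where the $h_\ell$ are finitely many
generators of the ideal of holomorphic germs $h$ with $|h|^2e^{-2mu}$
integrable. The function $u_m$ is smooth off their common zeros, and these lie
in $E_{1/m}(u)$ by \cite{Sko72}.

\subsection{Big cohomology classes}
Bigness of $\{\theta\}$ means that $\theta+\dc\rho\ge\delta\omega$ for some
quasi-psh $\rho$ and some $\delta>0$. A point $x$ belongs to the \emph{ample
locus} $\Amp(\theta)$ if such a $\rho$ can be chosen with analytic singularities
and smooth near $x$. Only this definition will be used.

\subsection{Non-pluripolar Monge-Amp\`ere operator}
For a closed positive $(1,1)$-current $T$ on $X$, we denote by $T^n$ its
non-pluripolar self-product \cite{BEGZ10}. It is a finite positive measure which
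vanishes on pluripolar sets. The product is multilinear and local in the
plurifine topology \cite[Proposition 1.4]{BEGZ10}. Multilinearity gives
$(cT)^n=c^nT^n$ for $c>0$ and, for closed positive $(1,1)$-currents $R,S,T$,
\begin{equation}\label{eq:add}
  R\ge S+T\quad\Longrightarrow\quad R^n\ge S^n+T^n .
\end{equation}
Locality gives, for $u,v\in\PSH(X,\gamma)$,
\begin{equation}\label{eq:loc}
  (\gamma+\dc\max(v,u))^n=(\gamma+\dc v)^n\quad\text{on }\{v>u\}.
\end{equation}

We set $\MA_\theta(u)=(\theta+\dc u)^n$. The class $\mathcal E(X,\theta)$
consists of those $u\in\PSH(X,\theta)$ for which the mass of $\MA_\theta(u)$
takes its largest possible value $\Vol(\theta)$. In the comparison principle
only one of the two functions has to belong to this class.

\begin{theorem}[{\cite[Corollary 2.3]{BEGZ10}}]\label{thm:cp}
If $\f\in\mathcal E(X,\theta)$ and $\psi\in\PSH(X,\theta)$, then
\[
  \int_{\{\f<\psi\}}\MA_\theta(\psi)\le\int_{\{\f<\psi\}}\MA_\theta(\f).
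\]
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{GZ07}}]\label{thm:gz}
Every probability measure on $X$ which vanishes on pluripolar sets is equal to
$(\omega+\dc v)^n$ for some $v\in\PSH_0$.
\end{theorem}

\subsection{Subsolutions}\label{sect:sub}
In this subsection we fix $\f\in\mathcal E(X,\theta)$ such that
\begin{equation}\label{eq:hyp}
  \mu:=\MA_\theta(\f)\le e^{-\phi}g\,dV,
\end{equation}
where $\phi$ is quasi-psh and $0\le g\in L^p(dV)$ for some $p\in(1,+\infty]$.
This assumption is used only in the following lemma.

\begin{lemma}\label{lem:tail}
There are constants $b>0$ and $B$ such that $\chi:=b\phi-B$ is negative and
\[
  \mu(\{v\le k\chi\})\le2^{-n(k+1)}
  \qquad\text{for all }v\in\PSH_0\text{ and all }k\ge1 .
\]
\end{lemma}

\begin{proof}
Subtracting a positive constant from $\phi$ preserves \eqref{eq:hyp}, so we may
assume $\phi\le0$. By Theorem~\ref{thm:skoda} and H\"older's inequality there
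are $b>0$ and $M\ge1$ such that $\int_Xe^{-v/b}g\,dV\le M$ for all
$v\in\PSH_0$. Put $\chi=b\,(\phi-\log(4^nM))$. Since $k\phi\le\phi$, on the set
$\{v\le k\chi\}$ we have $e^{-\phi}\le(4^nM)^{-k}e^{-v/b}$. The $\mu$-measure of
this set is therefore at most $(4^nM)^{-k}M\le4^{-nk}\le2^{-n(k+1)}$.
\end{proof}

We fix such a function $\chi$.

\begin{proposition}\label{prop:key}
For all $\delta,\e>0$ there is $\eta>0$ with the following property. If $w$ is
quasi-psh, $\theta+\dc w\ge\delta\omega$ and $\mu(\{\f<w\})\le\eta$, then
\[
  \f\ge w+\e\chi\quad\text{on }X.
\]
\end{proposition}

\begin{proof}
Choose $A\ge1$ with $\chi\in\PSH(X,A\omega)$, then $j\ge1$ so large that
\[
  \sigma:=\sum_{k\ge j}k2^{-k}\le\min\Big(\e,\frac{\delta}{2A}\Big),
\]
and put $\eta=2^{-nj}$.

Starting from $F_j=\{\f<w\}$, we define Borel sets
$F_j\supset F_{j+1}\supset\cdots$ with $\mu(F_k)\le2^{-nk}$. Given $F_k$, choose
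$v_k\in\PSH_0$ such that
\begin{equation}\label{eq:aux}
  (\omega+\dc v_k)^n\ge2^{nk}\,\mathbf 1_{F_k}\mu .
\end{equation}
To do so, apply Theorem~\ref{thm:gz} to $\mathbf 1_{F_k}\mu/\mu(F_k)$, or take
$v_k=0$ if $\mu(F_k)=0$. Then set $F_{k+1}=F_k\cap\{v_k\le k\chi\}$.
Lemma~\ref{lem:tail} gives $\mu(F_{k+1})\le2^{-n(k+1)}$, as required.

Let $u_k=\max(v_k,k\chi)$. Then $k\chi\le u_k\le0$, and the current
$T_k=2^{-k}(kA\omega+\dc u_k)$ is positive. On $F_k\setminus F_{k+1}$ we have
$v_k>k\chi$, so \eqref{eq:loc}, \eqref{eq:add} and \eqref{eq:aux} give
\begin{equation}\label{eq:piece}
  T_k^n=2^{-nk}(kA\omega+\dc v_k)^n\ge\mu\quad\text{on }F_k\setminus F_{k+1}.
\end{equation}
Now define
\[
  \psi:=w+\sum_{k\ge j}2^{-k}u_k .
\]
The partial sums of the series belong to $\PSH(X,\sigma A\omega)$, decrease, and
stay above $\sigma\chi$. They thus converge, pointwise and in $L^1$, to a
quasi-psh function. We get $w+\e\chi\le\psi\le w$ and
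\[
  \theta+\dc\psi=(\theta+\dc w-\sigma A\omega)+\sum_{k\ge j}T_k
  \ge\frac\delta2\,\omega+\sum_{k\ge j}T_k .
\]
By \eqref{eq:add}, $\MA_\theta(\psi)-(\delta/2)^n\omega^n\ge T_k^n$ for every
$k\ge j$. The sets $F_k\setminus F_{k+1}$ cover $F_j$ up to a $\mu$-null set, so
\eqref{eq:piece} yields
\[
  \MA_\theta(\psi)\ge(\delta/2)^n\omega^n+\mathbf 1_{F_j}\mu .
\]
The set $G=\{\f<\psi\}$ is contained in $F_j$ because $\psi\le w$. By
Theorem~\ref{thm:cp},
\[
  (\delta/2)^n\int_G\omega^n+\mu(G)\le\int_G\MA_\theta(\psi)\le\mu(G).
\]
Hence $G$ has volume zero. So $\f\ge\psi$ almost everywhere, and therefore
$\f\ge\psi\ge w+\e\chi$ everywhere.
\end{proof}

\section{Regularity of solutions}

\subsection{Proof of the main theorem}\label{sect:main}
We prove the following statement. It contains \cite[Theorem 3.1]{Dan22}, where
the larger set $E_{1/q}(\phi)$ is removed.

\begin{theorem}\label{thm:main}
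Let $\f\in\mathcal E(X,\theta)$ satisfy $\MA_\theta(\f)\le e^{-\phi}g\,dV$, with
$\phi$ quasi-psh and $0\le g\in L^p(dV)$, $1<p\le+\infty$. Let $1/p+1/q=1$. Then
$\f$ is finite and continuous on $\Amp(\theta)\setminus E_{2/q}(\phi)$.
\end{theorem}

Theorem~\ref{thm:intro} follows by taking $g=1$ and $q=1$, since
$E_2(\phi)\subset E_1(\phi)$. We begin with the points near which $\phi$ is
bounded.

\begin{theorem}\label{thm:bdd}
Let $\f$ and $\phi$ be as in Theorem~\ref{thm:main}. If $x\in\Amp(\theta)$ and
$\phi$ is bounded near $x$, then $\f$ is bounded near $x$ and continuous at $x$.
\end{theorem}

\begin{proof}
Let $\mu$ and $\chi$ be as in Section~\ref{sect:sub}. Note that $\chi$ is
bounded near $x$, and that $\f$ is finite $\mu$-almost everywhere.

\smallskip
\noindent\textbf{Step 1.} \emph{The function $\f$ is bounded near $x$.}

Take a quasi-psh function $\rho_0$, smooth near $x$, and $\delta>0$ such that
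$\theta+\dc\rho_0\ge3\delta\omega$. Take $\e>0$ such that
$\e\chi\in\PSH(X,\delta\omega)$. As $t\to+\infty$ we have
$\mu(\{\f<\rho_0-t\})\to0$. For $t$ large, Proposition~\ref{prop:key} thus
applies to $w=\rho_0-t$, and $\rho:=\rho_0-t+\e\chi$ satisfies
\[
  \rho\le\f,\qquad\theta+\dc\rho\ge2\delta\omega .
\]
Since $\rho$ is bounded near $x$, so is $\f$.

\smallskip
\noindent\textbf{Step 2.} \emph{The function $\f$ is continuous at $x$.}

Let $\f_m$ be the approximants of $\f$ given by Theorem~\ref{thm:dem}. They are
smooth near $x$, because $\nu(\f,x)=0$ by Step 1. Fix $\lambda\in(0,1)$ and put
\[
  w_m=(1-\lambda)\f_m+\lambda(\rho-1).
\]
For $m$ large we have
$\theta+\dc w_m\ge(2\lambda\delta-\e_m)\omega\ge\lambda\delta\omega$. Since
$\rho\le\f$, we also have $\lim_m w_m\le\f-\lambda$ pointwise, so
$\mu(\{\f<w_m\})\to0$ by dominated convergence. Proposition~\ref{prop:key},
with $(\lambda\delta,\lambda)$ in place of $(\delta,\e)$, gives for all large
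$m$
\[
  \f\ge(1-\lambda)\f_m+\lambda(\rho+\chi-1).
\]
Near $x$ we have $\rho+\chi-1\ge-C$, with $C$ independent of $m$ and $\lambda$.
Hence
\[
  \liminf_{y\to x}\f(y)\ge(1-\lambda)\f_m(x)-C\lambda .
\]
Letting $m\to+\infty$ and then $\lambda\to0$ shows that $\f$ is lower
semi-continuous at $x$. It is upper semi-continuous because it is quasi-psh.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\Amp(\theta)$ with $\nu(\phi,x)<2/q$. Choose $s>q$ such that
$u=s\phi/2$ satisfies $\nu(u,x)<1$. Let $u_1$ be the first approximant of $u$ in
Theorem~\ref{thm:dem}, and put $\phi'=2u_1/s$. Then $\phi'$ is quasi-psh and
smooth near $x$, and $e^{\phi'-\phi}\in L^s(dV)$. By H\"older's inequality,
$g'=e^{\phi'-\phi}g$ lies in $L^r(dV)$, where $1/r=1/s+1/p<1$. Since
$\MA_\theta(\f)\le e^{-\phi'}g'\,dV$, Theorem~\ref{thm:bdd} applies at $x$ with
$(\phi',g')$ in place of $(\phi,g)$.
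\end{proof}

\begin{remark}
In Theorem~\ref{thm:intro} one cannot replace $E_1(\phi)$ by $E_c(\phi)$ with
$c>2$. On $\mathbb P^1$ with $\theta=\omega$, take a probability density $f$
which is smooth away from $0$ and equal to $|z|^{-2}(\log|z|)^{-2}$ near $0$,
where $dV$ is Euclidean. Then $f\le e^{-\phi}$ for a quasi-psh $\phi$ with
$\nu(\phi,0)=2$. But near $0$ the solution is, up to a smooth function, a
positive multiple of $-\log(-\log|z|)$.
\end{remark}

\subsection{K\"ahler-Einstein metrics on log canonical pairs}\label{sect:ke}

\begin{proof}[Proof of Corollary~\ref{cor:ke}]
Let $\theta$ be a smooth form in $c_1(K_X+D)$, and let $s_i$ be a section
defining $D_i$, measured with a smooth hermitian metric. By
\cite[Theorem 4.2]{BG14} the K\"ahler-Einstein metric is $\theta+\dc\f$, where
$\f\in\mathcal E(X,\theta)$ solves
\[
  \MA_\theta(\f)=e^{\f}\prod_i|s_i|^{-2a_i}\,dV
\]
for a suitable smooth volume form $dV$. The right-hand side equals
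$e^{-\phi}g\,dV$, with
\[
  \phi=\sum_{a_i=1}\log|s_i|^2,\qquad g=e^{\f}\prod_{a_i<1}|s_i|^{-2a_i}.
\]
Since $\f$ is bounded above and the $D_i$ have normal crossings, $g\in L^p(dV)$
for some $p>1$. The quasi-psh function $\phi$ is smooth off
$\bigcup_{a_i=1}D_i$, so the result follows from Theorem~\ref{thm:bdd}.
\end{proof}

\end{document}
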